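\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{\Large Equipartitions in Boxes by Counting Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Vre\'cica's sufficient condition
for a mass distribution in $\mathbb{R}^d$ to be cut into equal boxes
by one family of parallel hyperplanes and several further
hyperplanes. The proof covers any number of directions, and even and
odd numbers of parallel hyperplanes at once.

A parity count of cubes in a grid takes the place of the cohomological
index, and one formula takes the place of the decomposition of the
test representation. The only topological facts used are compactness
and the intermediate value theorem.
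\end{abstract}

\section{Introduction}

Take $l$ parallel hyperplanes in $\mathbb{R}^d$ and $m-1$ further
hyperplanes, so that there are $m$ directions in all. A \emph{box} is
the intersection of one of the $l+1$ open slabs of the parallel family
(the two outer half-spaces included) with one open side of each
further hyperplane. The hyperplanes \emph{equipartition} a mass
distribution if each of the $(l+1)2^{m-1}$ boxes gets the same share
of it.

For $l=1$ this is the problem of B. Gr\"unbaum \cite{Gr}, studied in
\cite{Had}, \cite{Ram}, \cite{mvz} and many other papers. Its best
known case, that of four hyperplanes in $\mathbb{R}^4$, was recently
answered in the negative by P. Sober\'on \cite{Sob}.

For arbitrary $l$, S. Vre\'cica \cite{Vr} proved that an equipartition
exists whenever a certain polynomial over $\mathbb{Z}/2$ lies outside
the ideal $(x_1^d,\dots,x_m^d)$. We give a new proof of this result in
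its full generality (theorem \ref{main}). Three of its consequences,
all from \cite{Vr}, show what it says (see corollaries \ref{two} and
\ref{three}).
\bigskip

\noindent {\bf Claim 1.} In the plane, two parallel lines and a
transversal can cut any mass distribution into $6$ equal parts.
\bigskip

\noindent {\bf Claim 2.} In $\mathbb{R}^4$, two parallel hyperplanes
and two others can cut any mass distribution into $12$ equal parts.
\bigskip

\noindent {\bf Claim 3.} In $\mathbb{R}^8$, six parallel hyperplanes
and two others can cut any mass distribution into $28$ equal parts.
\bigskip

By a mass distribution we mean a Borel probability measure which
vanishes on hyperplanes. As in \cite{Vr}, we work with those that are
positive on all non-empty open sets. The routine passage to other
measures is written out in section \ref{limit}.

The proof in \cite{Vr} splits a representation of $(\mathbb{Z}/2)^m$
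into lines, separately for even and odd $l$, and applies the index
theory of E. Fadell and S. Husseini \cite{fh}. It is carried out for
$m=2,3$, and the general case is left to the reader. What it needs
from topology is a Borsuk--Ulam theorem for products of spheres, lemma
\ref{zero} below. That statement is not new, and proofs without the
index are known. E. Ramos \cite{Ram} obtained it by a parity recursion
for the zeros of generic equivariant piecewise linear approximations.
Y. H. Chan, S. Chen, F. Frick and J. T. Hull \cite{ccfh} derived the
same recursion from mapping degrees and a congruence theorem for
equivariant maps.

We simplify both halves of the argument. In section \ref{count} a
one-line rule marks some cubes of a grid, and Ramos's recursion holds
for the marked cubes exactly. No approximation, general position,
degree or cohomology is needed. In section \ref{general} the test
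functions are the mixed moments of $m$ step functions, whose symmetries
can be read off from the exponents. No result of the cited papers is
used. The older ideas behind the two steps are credited in section
\ref{earlier}.

\section{A short count of cubes}\label{count}

Let $\Sigma$ be the boundary of the cube $[-1,1]^d$, and let
$X=\Sigma^m$. The map $g_i:X\to X$ replaces the vector $u_i$ in
$(u_1,\dots,u_m)$ by $-u_i$. A function $f:X\to\mathbb{R}$ has
\emph{type} $e_1x_1+\dots+e_mx_m\in\mathbb{Z}/2[x_1,\dots,x_m]$ if
$f\circ g_i=(-1)^{e_i}f$ for every $i$.

\begin{lem}\label{zero}
Continuous functions $f_1,\dots,f_N$ on $X$, of types $L_1,\dots,L_N$,
have a common zero if $L_1\cdots L_N\notin(x_1^d,\dots,x_m^d)$.
\end{lem}

\noindent {\bf Proof:} Fix a positive integer $M$. The coordinate grid
of step $1/M$ cuts $X\subset\mathbb{R}^{dm}$ into closed cubes. We
call these cubes and all their faces \emph{cells}. For $1\le n\le N$,
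call an $(n-1)$-cell positive or negative according to the sign of
$f_n$ at its centre. Break ties so that $g_i$ always reverses this
sign if $x_i$ occurs in $L_n$, and preserves it otherwise. This can be
done orbit by orbit, because the group generated by the $g_i$ acts
freely on the centres.

Mark all vertices. Then, for $n=1,\dots,N$ in turn, apply the following
rule.
\begin{quote}
\emph{An $n$-cell is marked if it has an odd number of marked positive
facets.}
\end{quote}

\noindent (a) \emph{Every $n$-cell, $1\le n\le N$, has an even number
of marked facets.} An edge has two. For $n\ge2$, count the pairs
$(\tau,\rho)$, where $\tau$ is a facet of the given cell and $\rho$ is
a marked positive facet of $\tau$. By the rule, this count has the
parity of the number of marked $\tau$. It is even, since each
$(n-2)$-face of a cube lies in exactly two facets.

So the rule is unchanged if ``positive'' is replaced by ``negative''.
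By induction on $n$, it follows that \emph{each $g_i$ takes marked
cells to marked cells}.
\medskip

\noindent (b) \emph{Each of $f_1,\dots,f_n$ has a zero in every marked
$n$-cell.} By (a), the cell has marked facets of both signs. The
function $f_n$ has a zero on the segment joining their centres. By
induction, each of $f_1,\dots,f_{n-1}$ has a zero in either of these
facets.
\medskip

To find marked cells we use the hemispheres
$$D^s=\{t\in\Sigma:\ t_{s+1}\ge0,\ t_{s+2}=\dots=t_d=0\},
\qquad 0\le s\le d-1.$$
Here $D^0$ is a point, and for $s\ge1$ the set $D^s$ is an $s$-ball
with boundary $D^{s-1}\cup(-D^{s-1})$. For
$a\in\{0,\dots,d-1\}^m$ with $n=a_1+\dots+a_m\le N$, let $c(a)$ be the
number of marked $n$-cells in the $n$-ball
$D_a=D^{a_1}\times\dots\times D^{a_m}$.
\medskip

\noindent (c) \emph{Modulo $2$, the number $c(a)$ is the coefficient of
$x_1^{a_1}\cdots x_m^{a_m}$ in $L_1\cdots L_n$.} For $n=0$ both are
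$1$. For $n\ge1$, add up the numbers of marked positive facets of all
$n$-cells of $D_a$. By the rule, the sum has the parity of $c(a)$.
Interior facets are counted twice and boundary facets once, so $c(a)$
has the parity of the number of marked positive $(n-1)$-cells in the
boundary of $D_a$.

Let $\varepsilon_i$ be the $i$-th unit vector. The $(n-1)$-cells of
this boundary fall into disjoint pairs $\{\tau,g_i\tau\}$, with
$a_i>0$ and $\tau\subset D_{a-\varepsilon_i}$. The cells of a pair are
both marked or both unmarked. Exactly one of them is positive if $x_i$
occurs in $L_n$, and none or both are positive otherwise. Hence
\begin{equation}\label{rec}
c(a)\equiv\sum_{i:\ a_i>0,\ x_i\text{ occurs in }L_n}
c(a-\varepsilon_i)\pmod 2 .
\end{equation}
The coefficients of $(L_1\cdots L_{n-1})L_n$ obey the same recursion,
which proves (c).
\medskip

By assumption, $L_1\cdots L_N$ contains a monomial with all exponents
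less than $d$. So by (c) there is a marked $N$-cell, and by (b) every
$f_j$ has a zero in it. As $M\to\infty$, a subsequence of these cells
converges to a point, which is a common zero. \hfill $\blacksquare$

\section{The problem and the result -- $m$ directions}\label{general}

Let $\mathbb{P}_m$ be the Dickson polynomial, the product of all
non-zero linear forms in $\mathbb{Z}/2[x_1,\dots,x_m]$. It equals the
determinant $\det(x_i^{2^{j-1}})_{i,j=1}^m$ used in \cite{Vr}. Indeed,
this determinant is non-zero of degree $2^m-1$, and each of the forms
divides it because squaring is additive. Put
$A=\mathbb{P}_{m-1}(x_2,\dots,x_m)$ and
$$R_{2k}=\frac{A}{x_2\cdots x_m}
\left(\frac{\mathbb{P}_m}{x_1}\right)^{k},\qquad
R_{2k+1}=\frac{1}{x_2\cdots x_m}
\left(\frac{\mathbb{P}_m}{x_1}\right)^{k+1}.$$
The even and odd cases of the following statement are theorems 5.1 and
5.2 of \cite{Vr}.

\begin{thm}[Vre\'cica]\label{main}
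Let $m\ge2$ and $l\ge0$, and suppose that
$R_l\notin(x_1^d,\dots,x_m^d)$. Then every mass distribution $\mu$ in
$\mathbb{R}^d$ is equipartitioned into $(l+1)2^{m-1}$ boxes by some
$l$ parallel hyperplanes and $m-1$ further hyperplanes.
\end{thm}

The $m$ directions are automatically distinct, since no box of an
equipartition is empty. The next two subsections prove the theorem for
$\mu$ positive on open sets, and the third removes this assumption.

\subsection{Reduction}

For $u\in\Sigma$ and $0<t<1$, let $q(u,t)$ be the number $q$ for which
$\mu\{p:\langle p,u\rangle\le q\}=t$. The left-hand side is continuous
in $(u,q)$ and strictly increasing in $q$. So $q(u,t)$ is unique and
continuous in $u$, and $q(-u,t)=-q(u,1-t)$.

To a point $(u_1,\dots,u_m)\in X$ we assign the step functions
\begin{align*}
h_1(p)&=\sum_{j=1}^{l}\sgn\Big(\langle p,u_1\rangle
-q\big(u_1,\tfrac{j}{l+1}\big)\Big),\\
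h_i(p)&=\sgn\Big(\langle p,u_i\rangle-q\big(u_i,\tfrac12\big)\Big),
\qquad i=2,\dots,m.
\end{align*}
The function $h_1$ takes the distinct values $-l,-l+2,\dots,l$ on
$l+1$ parallel slabs of equal measure. Each of the other $h_i$ is
$\pm1$ on the two sides of a halving hyperplane. Reversing $u_i$
changes $h_i$ into $-h_i$ and leaves the others alone. Therefore, for
$e\in\{0,\dots,l\}\times\{0,1\}^{m-1}$, the moment
$$f_e(u_1,\dots,u_m)=\int h_1^{e_1}\cdots h_m^{e_m}\,d\mu$$
has type $e_1x_1+\dots+e_mx_m$. It is continuous by dominated
convergence.

Let $E$ consist of those $e$ with $(e_2,\dots,e_m)\ne0$, except for the
unit vectors $\varepsilon_2,\dots,\varepsilon_m$. We claim that
\emph{a common zero of the $f_e$, $e\in E$, gives an equipartition}.
The moments $f_{\varepsilon_i}=\int h_i\,d\mu$ vanish identically, so
at such a zero $f_e=0$ whenever $(e_2,\dots,e_m)\neq0$. Off the
hyperplanes, the indicator function of a box is
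$$\varphi(h_1)\prod_{i=2}^m\frac{1\pm h_i}{2},$$
where $\varphi$ is the polynomial of degree at most $l$ which is $1$ at
one of the $l+1$ values of $h_1$ and $0$ at the others. Expand this
expression and integrate. All terms involving any of $h_2,\dots,h_m$
give zero, so the box has measure
$$\frac1{2^{m-1}}\int\varphi(h_1)\,d\mu=\frac1{(l+1)2^{m-1}}.$$

\subsection{Computation}

It remains to multiply the types. For a fixed $e_1$, the product of the
forms $e_1x_1+\dots+e_mx_m$ over all $(e_2,\dots,e_m)\ne0$ is $A$ if
$e_1$ is even, and $B=\mathbb{P}_m/(x_1A)$ if $e_1$ is odd. Leaving out
$\varepsilon_2,\dots,\varepsilon_m$ divides the total product by
$x_2\cdots x_m$. Since $AB=\mathbb{P}_m/x_1$, we get
$$\prod_{e\in E}(e_1x_1+\dots+e_mx_m)
=\frac{A^{\lfloor l/2\rfloor+1}B^{\lceil l/2\rceil}}{x_2\cdots x_m}
=R_l .$$
Lemma \ref{zero} now provides the common zero. \hfill $\blacksquare$

\subsection{Other measures}\label{limit}

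Let $\mu$ be any Borel probability measure, and put $T=(l+1)2^{m-1}$.
The convolutions $\mu_\nu$ of $\mu$ with Gaussians of variance $1/\nu$
have positive densities and converge weakly to $\mu$. Choose an
equipartition of each. Every hyperplane chosen has a fixed positive
share of $\mu_\nu$ on each side, so by tightness all of them meet one
ball. Along a subsequence, their unit normals and offsets converge.

Let $U$ be an open set with compact closure in a box of the limit
arrangement. For large $\nu$ it lies in the corresponding box for
$\mu_\nu$, so $\mu(U)\le\liminf\mu_\nu(U)\le1/T$. Thus every open box
of the limit has measure at most $1/T$. This is the form that the
theorem takes for measures with atoms, where some hyperplanes may
coincide. If $\mu$ vanishes on hyperplanes, the $T$ measures add up to
$1$, so all of them equal $1/T$. \hfill $\blacksquare$

\section{The cases of 2 and 3 directions}

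We check that theorem \ref{main} yields the explicit results quoted in
the introduction. The first corollary combines theorems 3.1 and 3.3 of
\cite{Vr}, and gives claim 1 for $l=d=2$.

\begin{cor}\label{two}
If $d\ge\lceil l/2\rceil+1$, then $l$ parallel hyperplanes and one
further hyperplane can equipartition any mass distribution in
$\mathbb{R}^d$.
\end{cor}

\noindent {\bf Proof:} For $m=2$ the polynomial
$R_l=x_2^{\lfloor l/2\rfloor}(x_1+x_2)^{\lceil l/2\rceil}$ contains the
monomial $x_1^{\lceil l/2\rceil}x_2^{\lfloor l/2\rfloor}$.
\hfill $\blacksquare$

\begin{cor}\label{three}
For $(l,d)=(2,4)$ and $(l,d)=(6,8)$, any mass distribution in
$\mathbb{R}^d$ can be equipartitioned by $l$ parallel hyperplanes and
two further ones.
\end{cor}

\noindent {\bf Proof:} For $m=3$ we have $A=x_2^2x_3+x_2x_3^2$. With
$C=x_2^4x_3+x_2x_3^4$, expanding the determinant gives
$$R_{2k}=(x_2+x_3)(x_1^3A+x_1C+A^2)^k.$$
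The coefficient of $x_1^3$ in $R_2$ is $(x_2+x_3)A=x_2^3x_3+x_2x_3^3$.
The coefficient of $x_1^7$ in $R_6$ is $(x_2+x_3)A^2C$, which is
congruent to $x_2^7x_3^5+x_2^5x_3^7$ modulo $(x_2^8,x_3^8)$.
\hfill $\blacksquare$

\section{Concluding remarks}

\subsection{Relation to earlier methods}\label{earlier}

The recursion (\ref{rec}), and the idea of obtaining it from a count of
positive objects on the boundary of a product of hemispheres, belong to
Ramos \cite{Ram}. Induction along a chain of hemispheres is familiar
from the lemmas of Tucker and Ky Fan \cite{Fan}. Cutting a cubical
chain modulo $2$ by one set after another goes back to Lebesgue and to
Lusternik and Schnirelmann. N. Ivanov \cite{Iv} gives an account of
their arguments, and treats the cube and a single sphere by products of
cubical cochains.

In that language, the marked $n$-cells form a cocycle which represents
$L_1\cdots L_n$ on a product of projective spaces. So the obstruction
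is the same as in \cite{Vr}. The gain comes from defining each cocycle
as the coboundary of the positive part of the previous one. Its
symmetry, its location and its values then follow in a few lines each,
without a theory of products.

For $l=1$ the moments $f_e$ are the Fourier coefficients used by Ramos
\cite{Ram}; see S. Simon \cite{Sim} for the general Fourier approach.
Taking powers of the single odd function $h_1$ extends them to a
parallel family. This step and the marking rule are the contributions
of the present paper.

\subsection{Limitations of the method}

The dimensions obtained are exactly those of \cite{Vr}, and the
restriction noted there to one parallel family remains. If the first
two directions both carried two or more hyperplanes, we would have to
prescribe the value of $\int h_1^2h_2^2\,d\mu$. This function has type
$0$, so the product in lemma \ref{zero} would vanish.

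\end{document}
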